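# Spurious resonances and stable discretization of the local multi-trace formulation of Maxwell's equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider time-harmonic electromagnetic scattering by a body composed of homogeneous Lipschitz polyhedra, and ask whether the Galerkin discretization of the local multi-trace formulation by lowest-order edge elements is stable. The answer depends on the junctions, the lines where three or more subdomains meet. Without junctions the method is stable and quasi-optimal at every frequency. If the junctions form disjoint closed polygons, as for a cube cut into two halves, it is unstable: every quasi-uniform family of meshes has spurious resonances in frequency windows that do not depend on the mesh size. A sparse penalty term with an arbitrary fixed positive weight restores stability and quasi-optimality for all partitions, all frequencies and all sufficiently fine shape-regular meshes. The proofs combine the coercivity of the Maxwell Calderón operator with the skew-symmetry of the coupling between subdomains.

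**Keywords:** Maxwell's equations · Calderón operator · multi-trace formulation · boundary elements · junctions · spurious resonances

**Mathematics Subject Classification:** 35Q61 · 65N38 · 65N12 · 78M15

## 1 Introduction

Scattering of an electromagnetic wave by a body made of several homogeneous materials can be reduced to integral equations on the material interfaces. The classical single-trace (PMCHWT) formulation has one pair of unknowns on each interface, and its Galerkin discretization is quasi-optimal [3, 6]. At junctions, however, it ties the subdomains together in a way that obstructs operator preconditioning. Multi-trace formulations give each subdomain its own unknowns; see the survey [8]. In the *global* variant these are coupled by integral operators. Its stability for Maxwell's equations was proved by Claeys and Hiptmair [7], and [12, 14] are recent developments. In the *local* variant, introduced and analysed for the Helmholtz equation by Hiptmair and Jerez-Hanckes [9], only neighbours are coupled, and the coupling matrices are sparse.

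For Maxwell's equations the stability of the local formulation has remained open. The only stability theorem we know of is due to Ayala, Claeys, Escapil-Inchauspé and Jerez-Hanckes [1]. It treats the continuous problem for a sphere by vector spherical harmonics, as a first step towards general composite scatterers. Junctions are the main obstacle, since in their presence the coupling term is unbounded in the natural trace norms.

We show that the expected stability theorem is true without junctions and false with them, and we repair the method.

* Without junctions, the formulation is well posed on all Lipschitz polyhedra, and its Galerkin discretization is quasi-optimal at every frequency (Theorem 6.1).
* If the junctions form disjoint simple closed polygons, the discrete inf-sup constant degenerates on every quasi-uniform family of meshes, for every choice of the material constants (Theorem 7.4).
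* With an $L^2$ penalty on the mismatch of neighbouring traces, the method is quasi-optimal at every frequency, for junctions of any shape (Theorem 6.1).

Our starting point is the idea used by Kovács and Lubich [11] for the interior–exterior coupling of Maxwell's equations, following [2] in the acoustic case. The Calderón operator is coercive in an anti-symmetric pairing, and skew-symmetric coupling terms drop out of the energy balance, however large they are. For complex frequencies this gives stability at once. At real frequencies the coercivity degenerates, but the same structure survives in the principal part of the discrete operator. It makes that part a self-adjoint eigenvalue problem, in which we locate the spurious resonances.

Several other ingredients are borrowed. The skew-symmetry of the local coupling is from [9]. The splitting of edge elements and the change of sign in the test function are from [5, 6, 10]. Transmission conditions of Robin type, which resemble our penalty, are used in computations in [15]. The wave that causes the instability is the parasitic sawtooth wave of centred differences [16], which here travels along the junction.

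Section 2 collects known facts on traces and boundary integral operators. Section 3 states the coercivity property and the numerical method. Section 4 isolates the principal part, and Section 5 proves two geometric lemmas on junctions. Stability and error bounds follow in Section 6, and the instability in Section 7.

To our knowledge, these are the first results, positive or negative, on the stability of a Galerkin discretization of the local multi-trace formulation for Maxwell's equations.

We write $a\lesssim b$ for $a\le Cb$, where $C$ may depend on the partition, the materials, the frequency, the penalty weight and the mesh regularity, but not on the mesh size $h$. Sesquilinear forms are linear in the first argument.

## 2 Recap: traces and boundary integral operators

### 2.1 Geometry

Let $\mathbb R^3$ be the union of the closures of disjoint connected Lipschitz polyhedra $\Omega_0,\dots,\Omega_J$, where $\Omega_0$ is the exterior of a bounded set and the others are bounded. The subdomain $\Omega_j$ has boundary $\Gamma_j$, outer normal $n_j$ and material constants $\varepsilon_j,\mu_j>0$. The skeleton $\Sigma=\bigcup_j\Gamma_j$ consists of finitely many flat *faces*, each shared by two subdomains. The union of the faces shared by $\Omega_j$ and $\Omega_k$ is $\Gamma_{jk}$. On such a face we put $[\![u]\!]=u_j-u_k$, with $j<k$.

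The *junction set* $\mathcal J$ consists of the points that lie on at least three of the $\Gamma_j$. It is a union of edges. A *closed interface* is a connected component of some $\Gamma_j$ that is contained in a single $\Gamma_{jk}$. It is then also a component of $\Gamma_k$. We let $\Sigma_*$ be the union of the faces that lie in no closed interface. If $\mathcal J$ is empty, so is $\Sigma_*$.

### 2.2 Function spaces

The following facts are in [4, 5]. The tangential trace $\pi_jV=n_j\times(V\times n_j)$ maps $H(\operatorname{curl})$ on either side of $\Gamma_j$ boundedly onto $X_j=H^{-1/2}(\operatorname{curl}_\Gamma,\Gamma_j)$. Traces of smooth fields are dense in $X_j$. The anti-symmetric pairing
$$[a,b]_j=\int_{\Gamma_j}(a\times b)\cdot n_j$$
extends to $X_j$, makes $X_j$ its own dual, and satisfies Green's formula
$$[\pi_jV,\pi_jW]_j=\int_{\Omega_j}(\operatorname{curl}V\cdot W-V\cdot\operatorname{curl}W).\tag{2.1}$$
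The surface gradient maps $H^{1/2}(\Gamma_j)$ onto a closed subspace of $X_j$. We have $\|p\|_{H^{1/2}}\lesssim\|\nabla_\Gamma p\|_{X_j}$ if $p$ has mean zero on each component of $\Gamma_j$, and $\|a\|_{X_j}\lesssim\|a\|_{L^2}+\|\operatorname{curl}_\Gamma a\|_{H^{-1/2}}$. Elements of $X_j$ restrict to distributions on open faces.

The multi-trace space is $X=\prod_jX_j^2$, with norm $\|\cdot\|$. Its components $u_j=(e_j,m_j)$ stand for the traces of the electric and the magnetic field. We call $u$ a *gradient* if all $e_j$ and $m_j$ are surface gradients. For $u_j=(e,m)$ and $v_j=(e',m')$ put
$$\langle u_j,v_j\rangle_j=[m,\bar e']_j-[e,\bar m']_j,\qquad \langle u,v\rangle=\sum_j\langle u_j,v_j\rangle_j .$$
These forms are Hermitian. We write $\langle\cdot,\cdot\rangle_{jk}$ for the same integral over $\Gamma_{jk}$ with the normal $n_j$.

### 2.3 The Calderón operator

Let $s\ne0$ and $\operatorname{Re}s\ge0$. Real frequencies correspond to $s=i\omega$. For $u_j\in X_j^2$, let $U_j=(E_j,H_j)$ be the decaying or outgoing solution of
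$$s\varepsilon_jE-\operatorname{curl}H=0,\qquad s\mu_jH+\operatorname{curl}E=0\qquad\text{in }\mathbb R^3\setminus\Gamma_j\tag{2.2}$$
with jump $\pi_j^-U_j-\pi_j^+U_j=u_j$. The minus sign refers to the side $\Omega_j$. The Calderón operator is
$$A_j(s)u_j=\pi_j^-U_j+\pi_j^+U_j .$$
The traces of solutions in $\Omega_j$, decaying or outgoing if $j=0$, are characterized by $A_j(s)u_j=u_j$.

Let $\Psi_j$ be the single layer potential on $\Gamma_j$ with kernel $e^{-s\sqrt{\varepsilon_j\mu_j}|x|}/(4\pi|x|)$. Put
$$V_j(a,b)=\int_{\Gamma_j}\Psi_ja\cdot\bar b,\qquad K_j(a,b)=\int_{\Gamma_j}\{\operatorname{curl}\Psi_ja\}\cdot\bar b,$$
where braces denote the average of the two traces. The Stratton–Chu formula gives
$$\langle A(s)u,v\rangle=sL_s(u,v)+s^{-1}N_s(u,v)+M_s(u,v),\tag{2.3}$$
where, with the index $j$ omitted on the right,
$$\begin{aligned}
L_s(u,v)&=2\textstyle\sum_j\big(\mu V(n\times m,n\times m')+\varepsilon V(n\times e,n\times e')\big),\\
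N_s(u,v)&=2\textstyle\sum_j\big(\varepsilon^{-1}V(\operatorname{curl}_\Gamma m,\operatorname{curl}_\Gamma m')+\mu^{-1}V(\operatorname{curl}_\Gamma e,\operatorname{curl}_\Gamma e')\big),\\
M_s(u,v)&=2\textstyle\sum_j\big(K(e\times n,n\times m')-K(n\times m,e'\times n)\big).
\end{aligned}$$
These three forms also make sense for $s=0$.

**Lemma 2.1** ([5, 6]; for the bound on $M_0$ see [13]).

(a) *The forms $L_s,N_s,M_s$ are bounded on $X$, and $L_s-L_0$, $N_s-N_0$, $M_s-M_0$ are compact.*

(b) *$L_0$ and $N_0$ are Hermitian and nonnegative, and $M_0$ is skew-Hermitian. The quantity $N_0(u,u)$ is equivalent to $\|\operatorname{curl}_\Gamma u\|^2_{H^{-1/2}}$, and $L_0(u,u)+N_0(u,u)$ is equivalent to $\|u\|^2$.*

(c) *There is a compact operator $\mathcal V:X\to L^2$ with $L_0(u,v)=(\mathcal Vu,v)_{L^2}$ for $v\in X\cap L^2$. For $u,v\in X\cap L^2$ we have $|M_0(u,v)|\lesssim\|u\|_{L^2}\|v\|_{L^2}$.*

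(d) *$M_0(u,v)=0$ if $u$ and $v$ are gradients.*

Part (d) reflects the fact that, for $s=0$, the field $\operatorname{curl}\Psi_j(n\times\nabla_\Gamma p)$ is the gradient of a double layer potential on each side of $\Gamma_j$.

## 3 Coercivity and the local multi-trace formulation

### 3.1 Coercivity of the Calderón operator

The first assertion below is Lemma 3.1 of [11] in our notation.

**Lemma 3.1.** *If $\operatorname{Re}s>0$, then $\operatorname{Re}\langle A(s)u,u\rangle\gtrsim\|u\|^2$. If $s=i\omega$, then $\operatorname{Re}\langle A(s)u,u\rangle\ge0$, and equality implies that each $U_j$ vanishes in the unbounded component of $\mathbb R^3\setminus\Gamma_j$.*

*Proof.* Since the pairing is Hermitian, (2.1) and (2.2) give, for a large ball $B$,
$$\begin{aligned}\operatorname{Re}\langle A_ju_j,u_j\rangle_j&=\langle\pi_j^-U_j,\pi_j^-U_j\rangle_j-\langle\pi_j^+U_j,\pi_j^+U_j\rangle_j\\
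&=2\operatorname{Re}s\int_B(\varepsilon_j|E_j|^2+\mu_j|H_j|^2)+2\operatorname{Re}\int_{\partial B}(E_j\times\bar H_j)\cdot n .\end{aligned}$$
Let $B$ exhaust $\mathbb R^3$. For $\operatorname{Re}s>0$ the last term tends to zero, and (2.2) and the trace theorem give the claim. For $s=i\omega$ it is a positive multiple of the squared norm of the far field, and Rellich's lemma applies. ∎

### 3.2 The formulation and its discretization

Let an entire solution of (2.2) with $j=0$ be incident on the body, and let $u^{\rm inc}$ be its trace on $\Gamma_0$. The scattering problem has a unique solution [3, 7]. The traces $u^*\in X$ of the total field satisfy $[\![u^*]\!]=0$ and
$$\langle A(s)u^*,v\rangle-\langle u^*,v\rangle=\ell(v):=-2\langle u^{\rm inc},v_0\rangle_0\qquad(v\in X).\tag{3.1}$$
The local multi-trace formulation replaces $u_j^*$ in the second term by the traces from the neighbouring subdomains. That term becomes
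$$c(u,v)=\sum_{j\ne k}\langle u_k,v_j\rangle_{jk},$$
which is defined for $u,v\in L^2$. Since $n_k=-n_j$ on $\Gamma_{jk}$,
$$c(u,v)=-\overline{c(v,u)},\qquad\text{and}\qquad c(u,v)=\langle u,v\rangle\ \text{ if }[\![u]\!]=0 .\tag{3.2}$$

We take a shape-regular family of conforming triangulations of $\Sigma$ that resolve the faces, with maximal diameter $h$. Let $X_{j,h}\subset X_j$ be the space of lowest-order edge elements on $\Gamma_j$, that is, rotated Raviart–Thomas or RWG functions. Edge interpolation is denoted by $I_h$. Put
$$X_h=\prod_jX_{j,h}^2,\qquad Y_h=\{w\in X_h:[\![w]\!]=0\}.$$
The space $Y_h$ is the one used by the single-trace method. For a weight $\alpha\ge0$ define
$$d(u,v)=\alpha\,([\![u]\!],[\![v]\!])_{L^2(\Sigma_*)},\qquad a_s(u,v)=\langle A(s)u,v\rangle-c(u,v)+d(u,v).$$
The method is to find $u_h\in X_h$ with
$$a_s(u_h,v)=\ell(v)\qquad\text{for all }v\in X_h.\tag{3.3}$$
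For $\alpha=0$ this is the standard local multi-trace method. With $|||u|||^2=\|u\|^2+d(u,u)$, its inf-sup constant is
$$\beta_h(s)=\inf_{u\in X_h\setminus\{0\}}\ \sup_{v\in X_h\setminus\{0\}}\frac{|a_s(u,v)|}{|||u|||\;|||v|||}.$$

Although $c$ is not uniformly bounded, the inf-sup constant controls the error.

**Lemma 3.2.** *If $\beta_h(s)>0$, then (3.3) has a unique solution, and*
$$\|u_h-u^*\|+d(u_h,u_h)^{1/2}\lesssim\big(1+\beta_h(s)^{-1}\big)\min_{w\in Y_h}\|u^*-w\|.$$

*Proof.* For $w\in Y_h$ and $v\in X_h$, (3.1) and (3.2) give
$$a_s(u_h-w,v)=\langle(A(s)-I)(u^*-w),v\rangle .$$
Hence $|||u_h-w|||\lesssim\beta_h(s)^{-1}\|u^*-w\|$, and the triangle inequality concludes. ∎

For $\operatorname{Re}s>0$, Lemma 3.1 and (3.2) give $\beta_h(s)\gtrsim1$ for every partition, every mesh and every $\alpha\ge0$. We now turn to real frequencies.

## 4 The principal part of the discrete operator

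### 4.1 Splitting of edge elements

Let $X_h^0\subset X_h$ consist of the gradients of continuous piecewise linear functions on the $\Gamma_j$. The next lemma is a version of the splitting in [5, 10].

**Lemma 4.1.** *There is a bounded projection $R$ on $X$ whose kernel consists of the gradients and which is compact as a map $X\to L^2$. There are projections $R_h$ on $X_h$ with kernel $X_h^0$ such that*
$$\|R_hu-Ru\|_{L^2}\lesssim h^{1/2}\|u\|\qquad(u\in X_h).$$

*Proof.* We treat one component $e\in X_j$. Project $e$ orthogonally onto the complement of the gradients, and extend the result linearly and boundedly to a field in $H(\operatorname{curl},\mathbb R^3)$. The divergence-free part $z$ of this field lies in $H^1(\mathbb R^3)^3$. Put $Re=\pi_jz$. Then $e-Re$ is a gradient and $R$ annihilates gradients. Moreover, $R$ is bounded into $H^{1/2}$ on each face, and so is compact into $L^2$.

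If $e\in X_{j,h}$, then $Re$ has constant curl on each triangle $\tau$. For such fields the edge interpolant is defined and satisfies [5, 10]
$$\|Re-I_hRe\|_{L^2(\tau)}\lesssim h_\tau^{1/2}|Re|_{H^{1/2}(\tau)}.$$
Put $R_he=I_hRe$. Edge interpolation maps gradients to discrete gradients, so $e-R_he=I_h(e-Re)$ is a discrete gradient. ∎

For $u\in X_h$ we write $u^\perp=R_hu$ and $u^0=u-u^\perp$, and we put $X_h^\perp=R_hX_h$. Since $R_hu$, $Ru$ and $u$ have the same surface curl, the lemma gives
$$\|u^0\|+\|u^\perp\|+\|u^\perp\|_{L^2}\lesssim\|u\|.\tag{4.1}$$
It also shows that, for $u_h\in X_h$ and $h\to0$,
$$u_h\rightharpoonup u\text{ in }X\quad\Longrightarrow\quad u_h^\perp\rightharpoonup Ru\text{ in }X\ \text{ and }\ u_h^\perp\to Ru\text{ in }L^2 .\tag{4.2}$$
If $u_h\to u$ strongly in $X$, then $u_h^\perp\to Ru$ strongly in $X$.

### 4.2 Separation of the compact terms

Put $L=L_0$ and $N=N_0+(\cdot,\cdot)_{L^2}$. By Lemma 2.1(b) and (4.1), $L$ on $X_h^0$ and $N$ on $X_h^\perp$ are inner products whose norms are uniformly equivalent to $\|\cdot\|$. On $X_h$ define
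$$Z(u,v)=(M_0-c)(u,v)-(M_0-c)(u^\perp,v^\perp),$$
and, for every complex $s\ne0$,
$$b_s(u,v)=sL(u^0,v^0)+s^{-1}N(u^\perp,v^\perp)+Z(u,v).\tag{4.3}$$
The form $Z$ is skew-Hermitian and vanishes on $X_h^\perp\times X_h^\perp$. By Lemma 2.1(d), it equals $-c$ on $X_h^0\times X_h^0$.

**Lemma 4.2.** *Let $s=i\omega\neq0$, and let $u_h\in X_h$ satisfy $u_h\rightharpoonup0$ as $h\to0$. Then*
$$\sup_{v\in X_h,\ \|v\|=1}|a_s(u_h,v)-d(u_h,v)-b_s(u_h,v)|\to0 .$$

*Proof.* By (2.3), the difference is the sum of a fixed compact form, evaluated at $(u_h,v)$, and of
$$sL_0(u_h^\perp,v)+sL_0(u_h^0,v^\perp)-s^{-1}(u_h^\perp,v^\perp)_{L^2}+(M_0-c)(u_h^\perp,v^\perp).$$
By Lemma 2.1(c) and (4.1), these terms are $\lesssim(\|u_h^\perp\|_{L^2}+\|\mathcal Vu_h^0\|_{L^2})\|v\|$. Both norms in the bracket tend to zero by (4.2). ∎

## 5 Two lemmas on junctions

### 5.1 The coupling of gradients

The first lemma holds for every partition. Norms of jumps are taken face by face.

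**Lemma 5.1.** *For $p\in\prod_jH^1(\Gamma_j)$ there is $\rho\in\prod_jH^1(\Gamma_j)$ with $[\![\rho]\!]=[\![p]\!]$ and $\|\rho\|_{H^1}\lesssim\|[\![p]\!]\|_{H^1}$. Consequently, if $u=(\nabla_\Gamma p,\nabla_\Gamma q)$ with $p,q\in\prod_jH^1(\Gamma_j)$, then*
$$|c(u,u)|\lesssim\|[\![p]\!]\|_{H^1(\Sigma_*)}\,\|[\![q]\!]\|_{H^1(\Sigma_*)}.\tag{5.1}$$

*Proof.* Fix a tetrahedral mesh of a large cube that resolves the faces. Multiplying $p$ by its hat functions, we may assume that $p$ vanishes outside the open star of a vertex $x_0\in\Sigma$. In this star, $\Sigma$ is the cone $\{x_0+r(y-x_0):0\le r<1,\ y\in\Lambda\}$ over a graph $\Lambda$ in the link of $x_0$. The link is a sphere. Since the subdomains are Lipschitz, $\Lambda$ divides it into discs, one for each adjacent subdomain, bounded by simple closed polygons $\Lambda_j$. We first construct an operator for functions $p=(p_j)$ on these polygons.

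*Step 1.* At a vertex $y$ of $\Lambda$, number the incident arcs $1,\dots,\nu$ cyclically. Number the subdomains so that arc $l$ separates subdomain $l$ from subdomain $l+1$, with $\nu+1\equiv1$. Parametrize each arc affinely by $t\in[0,1]$, starting at $y$, and put
$$w_l(t)=(1-t)(p_l-p_{l+1})|_{\text{arc }l}(t).$$
On arc $l$, assign the function $-(w_1+\dots+w_{l-1})$ to subdomain $l$ and the function $-(w_1+\dots+w_l)$ to subdomain $l+1$. Assign zero on all other arcs. The jump on arc $l$ is then $w_l$. If the $p_j$ are continuous, so are the new functions, because $\sum_lw_l(0)=0$ and $w_l(1)=0$. Summing over $y$ gives a linear operator $Q_0$ with
$$[\![Q_0p]\!]=[\![p]\!],\qquad\|Q_0p\|_{L^2}\lesssim\|[\![p]\!]\|_{L^2},\qquad\|Q_0p\|_{H^1}\lesssim\|[\![p]\!]\|_{H^1}.$$

*Step 2.* For $p\in\prod_jH^1(\Lambda_j)$, consider the mean values of the jumps on the arcs. Their oriented sum around each vertex is $\lesssim\|\partial_t[\![p]\!]\|_{L^2}$. The sphere is simply connected, so numbers on the arcs whose oriented sums all vanish are the jumps of constants attached to the discs. By finite dimensionality there are constants $a=(a_j)$, depending linearly on the mean values, with
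$$|a|\lesssim\|[\![p]\!]\|_{L^2},\qquad\|[\![p-a]\!]\|_{L^2}\lesssim\|\partial_t[\![p]\!]\|_{L^2}.$$
The operator $Qp=a+Q_0(p-a)$ therefore preserves jumps and satisfies
$$\|Qp\|_{L^2}\lesssim\|[\![p]\!]\|_{L^2},\qquad\|\partial_tQp\|_{L^2}\lesssim\|\partial_t[\![p]\!]\|_{L^2}.$$

*Step 3.* On the cone put $\rho(r,\cdot)=Qp(r,\cdot)$. The squared $H^1$ norm there is equivalent to
$$\int_0^1\big(\|\rho\|_{L^2}^2+\|\partial_r\rho\|_{L^2}^2+r^{-2}\|\partial_t\rho\|_{L^2}^2\big)\,r\,dr .$$
Since $Q$ commutes with $\partial_r$, Step 2 bounds this by $C\|[\![p]\!]\|_{H^1}^2$. The function $\rho$ vanishes at $r=1$ and extends by zero. This proves the first assertion.

For (5.1), note that $c(u,u)=g(q,\bar p)-g(p,\bar q)$, where
$$g(p,q)=\sum_{j\ne k}\int_{\Gamma_{jk}}(\nabla_\Gamma p_k\times\nabla_\Gamma q_j)\cdot n_j=g(q,p).$$
By Stokes' theorem, closed interfaces do not contribute, so we may set $p=q=0$ on them. If $[\![p]\!]=0$, then $g(p,q)$ is a sum of integrals over the closed surfaces $\Gamma_j$, and it vanishes for the same reason. We may thus replace $p$ and $q$ by the functions from the first assertion and apply the Cauchy–Schwarz inequality. ∎

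### 5.2 Conservation of flux at unbranched junctions

The second lemma extends the skew-symmetry in (3.2) to traces that need not lie in $L^2$.

**Lemma 5.2.** *Let $\mathcal J$ be a disjoint union of simple closed polygons. Let $u,w\in X$ satisfy $w_j=u_k$ on every open face of $\Gamma_{jk}$, for all $j\ne k$. Then $\operatorname{Re}\langle w,u\rangle=0$.*

*Proof.* We have $4\operatorname{Re}\langle w,u\rangle=\langle u+w,u+w\rangle-\langle u-w,u-w\rangle$. Across each face, $u+w$ is continuous and $u-w$ changes sign. By (2.1) it suffices to prove the following. Let $V,W$ be compactly supported and piecewise in $H(\operatorname{curl})$. Suppose that their tangential traces either are all continuous across the open faces or all change sign. Then
$$\sum_j\int_{\Omega_j}(\operatorname{curl}V\cdot W-V\cdot\operatorname{curl}W)=0.\tag{5.2}$$

Suppose first that the traces are continuous. The distributional curl of $V$ differs from its piecewise curl by an element of $H^{-1}$ supported on the edges. A finite union of Lipschitz arcs in $\mathbb R^3$ has zero $H^1$ capacity, so this element vanishes. Hence $V,W\in H(\operatorname{curl},\mathbb R^3)$, which gives (5.2).

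Now let the traces change sign. Using a partition of unity for $V$ and cut-off functions for $W$, we may assume that both are supported in a small neighbourhood $B$ of a point. If the point is not in $\mathcal J$, at most two subdomains meet $B$. Reversing the signs of $V$ and $W$ in one of them reduces the claim to the first case.

If the point is in $\mathcal J$, then $\mathcal J$ is locally a Lipschitz graph over a line. After a bi-Lipschitz shear we may take $B$ to be a cylinder with axis $B\cap\mathcal J$. Near each point off the axis there is a function with values $\pm1$ that changes sign exactly across the faces, and it is unique up to sign. These local functions define a two-sheeted covering of $B\setminus\mathcal J$. The fundamental group of this set is $\mathbb Z$, so the covering becomes trivial after pull-back by the map
$$\Phi(r,\theta,z)=(r,2\theta,z)$$
in cylindrical coordinates. Thus there is a global function $\sigma=\pm1$ that changes sign exactly across the preimages of the faces.

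Pull back $V$ and $W$ as one-forms. Off the axis, $\Phi$ is locally bi-Lipschitz with uniform constants and preserves orientation. Hence $\sigma\Phi^*V$ and $\sigma\Phi^*W$ are piecewise in $H(\operatorname{curl})$ and have continuous tangential traces. By the first case their integral (5.2) vanishes. This integral is twice that of $V$ and $W$. ∎

## 6 Stability results and error bounds

**Theorem 6.1.** *Let $\omega>0$ and $s=i\omega$. Assume that $\mathcal J=\emptyset$ or that $\alpha>0$. Then there are $h_0,\beta>0$ such that $\beta_h(s)\ge\beta$ for all meshes of the shape-regular family with $h\le h_0$. For these meshes (3.3) has a unique solution, and*
$$\|u_h-u^*\|+d(u_h,u_h)^{1/2}\le C\min_{w\in Y_h}\|u^*-w\|\longrightarrow0\qquad(h\to0).$$
*If $\mathcal J=\emptyset$, the continuous form $a_s$ defines an isomorphism from $X$ onto its anti-dual.*

*Proof.* Suppose that the inf-sup bound fails. Then there are meshes with $h\to0$ and $u_h\in X_h$ such that
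$$|||u_h|||=1,\qquad\sup_{v\in X_h,\ |||v|||=1}|a_s(u_h,v)|\to0 .$$
We may assume that $u_h\rightharpoonup u$ in $X$. Test with $u_h$ and take the real part. By Lemma 3.1 and (3.2),
$$d(u_h,u_h)\to0,\qquad\operatorname{Re}\langle A(s)u_h,u_h\rangle\to0 .$$
Thus $[\![u_h]\!]\to0$ in $L^2(\Sigma_*)$, and $[\![u]\!]=0$ on the open faces of $\Sigma_*$. A bounded nonnegative quadratic form is weakly lower semicontinuous, so $\operatorname{Re}\langle A(s)u,u\rangle=0$. Each field $U_j$ generated by $u_j$ therefore vanishes in the unbounded component of $\mathbb R^3\setminus\Gamma_j$.

*Step 1: $u=0$.* Let the components of $v\in X$ be traces of smooth fields, and test with $I_hv$. On the faces of $\Sigma_*$, replacing $u_{h,k}$ by $u_{h,j}$ in $c(u_h,I_hv)$ causes an error that tends to zero. On closed interfaces the coupling is bounded on $X$. Each component of $\Gamma_j$ either is a closed interface or lies in $\Sigma_*$. Passing to the limit and using density, we obtain
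$$A_ju_j=u_j\ \text{ on }\Gamma_j\cap\Sigma_*,\qquad A_ju_j=u_k\ \text{ on closed interfaces in }\Gamma_{jk}.$$

Consider a closed interface, with $\Omega_j$ on its inside and $\Omega_k$ on its outside. The field $U_j$ vanishes outside this interface, so $A_ju_j=u_j$ on it. It follows that $u_j=u_k$ and then that $A_ku_k=u_k$ there. Altogether $A(s)u=u$, and $[\![u]\!]=0$ on all faces.

Hence $u_j=\pi_j^-U_j$ for all $j$. We know that $U_0=0$ in $\Omega_0$. A solution of (2.2) in $\Omega_j$ with zero traces on an open face extends by zero across that face, and so it vanishes by analyticity. Passing from neighbour to neighbour gives $u=0$.

*Step 2: the gradients decouple.* By (4.2), $u_h^\perp\to0$ in $L^2$ and $u_h^0\rightharpoonup0$ in $X$. In particular $[\![u_h^0]\!]\to0$ in $L^2(\Sigma_*)$. Write $u_h^0=(\nabla_\Gamma p_h,\nabla_\Gamma q_h)$, with potentials of mean zero on each component of each $\Gamma_j$. These potentials tend to zero weakly in $H^{1/2}$, and hence strongly in $L^2$. Their jumps therefore tend to zero in $H^1(\Sigma_*)$. By (5.1),
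$$c(u_h^0,u_h^0)\to0 .$$

*Step 3: change of sign.* Put $v_h=u_h^0-u_h^\perp$. By (4.1), $|||v_h|||$ is bounded. So $a_s(u_h,v_h)\to0$ and $d(u_h,v_h)\to0$, and Lemma 4.2 gives $b_s(u_h,v_h)\to0$. The mixed terms
$$Z(u_h^\perp,u_h^0)-Z(u_h^0,u_h^\perp)=2\operatorname{Re}Z(u_h^\perp,u_h^0)$$
are real. Therefore
$$\operatorname{Im}b_s(u_h,v_h)=\omega L(u_h^0,u_h^0)+\omega^{-1}N(u_h^\perp,u_h^\perp)-\operatorname{Im}c(u_h^0,u_h^0).$$
By Step 2, $\|u_h\|\to0$. Together with $d(u_h,u_h)\to0$, this contradicts $|||u_h|||=1$.

The error bound now follows from Lemma 3.2. Its right-hand side tends to zero because the total field can be approximated locally in $H(\operatorname{curl})$ by smooth fields, whose interpolated traces lie in $Y_h$.

Finally, let $\mathcal J=\emptyset$. Then $a_s$ is bounded on $X$. For any bounded right-hand side the Galerkin solutions are bounded, and a weak limit solves the continuous problem. The argument of Step 1 gives uniqueness. ∎

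## 7 Spurious resonances

In this section $\alpha=0$, the meshes are quasi-uniform, and $\mathcal J$ is a nonempty disjoint union of simple closed polygons. The simplest example is a cube cut into two halves.

### 7.1 Reduction to a self-adjoint problem

Define $\mathcal E:X_h^0\to X_h^\perp$ by
$$N(\mathcal Ex,v)=-Z(x,v)\qquad(v\in X_h^\perp),$$
and equip $X_h^0$ with the inner product
$$S(x,v)=L(x,v)+N(\mathcal Ex,\mathcal Ev).$$
Its norm $\|x\|_S$ is uniformly equivalent to $\|x\|+\|\mathcal Ex\|$. Since $Z$ is skew-Hermitian, the relation
$$S(T_hx,v)=iZ(x,v)=-i\,c(x,v)\qquad(x,v\in X_h^0)$$
defines an operator $T_h$ on $X_h^0$ that is self-adjoint with respect to $S$.

**Lemma 7.1.** *Let $s\ne0$, $x\in X_h^0$, $\eta=(s-iT_h)x$ and $u=x+\mathcal E(sx-\eta)$. Then*
$$b_s(u,v)=L(\eta,v^0)-s^{-1}N(\mathcal E\eta,v^\perp)\qquad(v\in X_h).$$

*Proof.* For $v\in X_h^\perp$ we have $b_s(u,v)=s^{-1}N(\mathcal E(sx-\eta),v)+Z(x,v)=-s^{-1}N(\mathcal E\eta,v)$. For $v\in X_h^0$ and $r\in X_h^\perp$, skew-symmetry gives $Z(r,v)=N(r,\mathcal Ev)$. Thus
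$$b_s(u,v)=sS(x,v)+Z(x,v)-N(\mathcal E\eta,\mathcal Ev)=S(\eta,v)-N(\mathcal E\eta,\mathcal Ev)=L(\eta,v).\qquad∎$$

### 7.2 Sawtooth waves on a junction

**Lemma 7.2.** *There is a constant $C_0\ge1$ with the following property. For every $\xi\ge1$ there are $y_h\in X_h^0$ such that, for all sufficiently small $h$,*
$$\|y_h\|_S\le C_0,\qquad\|T_hy_h\|_S\le C_0\xi,\qquad|S(T_hy_h,y_h)|\ge\xi/C_0 .$$
*Moreover, $y_h\rightharpoonup0$ and $\mathcal Ey_h\rightharpoonup0$ in $X$ as $h\to0$.*

*Proof.* The constants in this proof do not depend on $\xi$. Fix a closed segment in the interior of a junction edge, and a face $F$ adjacent to that edge. Let $F$ separate $\Omega_j$ from $\Omega_k$. At least three subdomains surround the edge, each of them once, so $F$ is the only face of $\Gamma_{jk}$ adjacent to it.

Let $x_0,\dots,x_n$ be the consecutive mesh nodes on the segment. Their number is comparable to $h^{-1}$. Fix a real $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. Let $p$ be the continuous piecewise linear function on $\Sigma$ with
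$$p(x_l)=w_l:=(-1)^l\chi(l/n)\,e^{i\xi l/n}$$
and with value zero at all other nodes. Define $y_h$ by $e_j=\nabla_\Gamma p$ and $m_k=\nabla_\Gamma p$, all other components being zero.

We have $\|p\|_{L^2}\lesssim h^{1/2}$ and $\|p\|_{H^1}\lesssim h^{-1/2}$. Hence $p$ is bounded in $H^{1/2}$ and tends to zero in $L^2$. This gives $\|y_h\|\lesssim1$ and $y_h\rightharpoonup0$.

By Stokes' theorem on $F$, with $\tau$ the arc length along the segment,
$$\begin{aligned}c(y_h,y_h)&=2\int_F(\nabla_\Gamma p\times\nabla_\Gamma\bar p)\cdot n_j=\pm2\int p\,\partial_\tau\bar p\,d\tau\\
&=\pm\sum_l(w_l+w_{l+1})(\bar w_{l+1}-\bar w_l)=\pm2i\sin(\xi/n)\sum_l\chi(l/n)\chi((l+1)/n).\end{aligned}$$
Therefore $|S(T_hy_h,y_h)|=|c(y_h,y_h)|\to2\xi$.

Next let $v\in X_h$. Then $c(y_h,v)$ is a sum of four integrals of the form $\pm\int_{F'}(\nabla_\Gamma p\times\bar a)\cdot n$, where $F'$ is adjacent to the segment and $a$ is a component of $v$. The tangential component of $a$ is constant on each mesh edge. By Stokes' theorem, each integral is therefore bounded in modulus by
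$$\|p\|_{L^2}\|\operatorname{curl}_\Gamma a\|_{L^2}+\tfrac12\sum_l|w_l+w_{l+1}|\,|a_l|,$$
where $a_l$ is the line integral of $a$ from $x_l$ to $x_{l+1}$. The alternating sign gives $|w_l+w_{l+1}|\lesssim\xi h$, and scaling gives $\sum_l|a_l|^2\lesssim\|a\|_{L^2}^2$. Hence
$$|c(y_h,v)|\lesssim h^{1/2}\|\operatorname{curl}_\Gamma v\|_{L^2}+\xi h^{1/2}\|v\|_{L^2}.\tag{7.1}$$

We use the standard inverse inequalities between $H^{1/2}$ and $H^1$ for continuous piecewise linear functions, and between $H^{-1/2}$ and $L^2$ for piecewise constants. For $v\in X_h^0$ the first gives $\|v\|_{L^2}\lesssim h^{-1/2}\|v\|$. So $|c(y_h,v)|\lesssim\xi\|v\|_S$, which is the bound on $T_hy_h$. For $v\in X_h^\perp$ the second and (4.1) give
$$|Z(y_h,v)|=|(M_0-c)(y_h,v)|\lesssim(1+\xi h^{1/2})\|v\|.$$
So $\|\mathcal Ey_h\|\lesssim1$ once $\xi h^{1/2}\le1$, which is the bound on $\|y_h\|_S$.

Finally, let $r$ be the weak limit of a subsequence of $\mathcal Ey_h$. By (4.2), $r=Rr$. Let the components of $w\in X$ be traces of smooth fields, and put $v_h=(I_hw)^\perp$. Then $v_h\to Rw$ in $X$ and in $L^2$, and $\operatorname{curl}_\Gamma v_h$ is bounded in $L^2$. From (7.1) and $y_h\rightharpoonup0$ we obtain
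$$N(r,Rw)=\lim\,(c-M_0)(y_h,v_h)=0 .$$
By density $N(r,r)=0$, and so $r=0$. ∎

The next lemma shows that the spectral components of $y_h$ are also invisible to the compact terms.

**Lemma 7.3.** *If $f$ is continuous on $\mathbb R$ and vanishes at infinity, then $f(T_h)y_h\rightharpoonup0$ and $\mathcal Ef(T_h)y_h\rightharpoonup0$ in $X$ as $h\to0$.*

*Proof.* We have $\|f(T_h)y_h\|_S\le C_0\sup|f|$. The functions $f(\lambda)=(s-i\lambda)^{-1}$ with $\operatorname{Re}s\ne0$ span a uniformly dense subspace, so it suffices to treat these. Put
$$x_h=(s-iT_h)^{-1}y_h,\qquad u_h=x_h+\mathcal E(sx_h-y_h).$$
The sequence $u_h$ is bounded in $X$. Let $u$ be the weak limit of a subsequence.

Let the components of $v\in X$ be smooth and compactly supported in open faces, and put $v_h=I_hv$. By Lemmas 7.1 and 7.2, $b_s(u_h,v_h)\to0$. By (4.2) and (4.3), $b_s(u_h,v_h)+c(u_h,v_h)$ converges to
$$\tilde b(u,v):=sL(u-Ru,v-Rv)+s^{-1}N(Ru,Rv)+M_0(u,v)-(M_0-c)(Ru,Rv).$$
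For small $h$, the part of $v_{h,j}$ on a face of $\Gamma_{jk}$ is supported inside that face. It can thus be regarded as an element of $X_k^2$, and it converges in that space. Hence
$$c(u_h,v_h)\to\sum_{j\ne k}\langle u_k,v_j\rangle_{jk},$$
where the pairings are those of distributions on open faces.

The form $\tilde b$ is bounded on $X$. By self-duality there is $w\in X$ with $\tilde b(u,\cdot)=\langle w,\cdot\rangle$. We have just shown that $w_j=u_k$ on the open faces of $\Gamma_{jk}$. Lemma 5.2 and the skew-symmetry of $M_0$ and $c$ now give
$$0=\operatorname{Re}\tilde b(u,u)=(\operatorname{Re}s)\,L(u-Ru,u-Ru)+(\operatorname{Re}s^{-1})\,N(Ru,Ru).$$
The two coefficients have the same sign, so $u=0$. Thus $u_h\rightharpoonup0$. By (4.2), $x_h\rightharpoonup0$ and $\mathcal E(sx_h-y_h)\rightharpoonup0$. Since $\mathcal Ey_h\rightharpoonup0$, also $\mathcal Ex_h\rightharpoonup0$. ∎

### 7.3 Degeneration of the inf-sup constant

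**Theorem 7.4.** *Let $\alpha=0$, and let $\mathcal J$ be a nonempty disjoint union of simple closed polygons. For every shape-regular, quasi-uniform sequence of meshes with $h\to0$ there are constants $0<c_1<c_2$ such that, for every $\xi\ge1$,*
$$\inf_{c_1\xi\le\omega\le c_2\xi}\beta_h(i\omega)\longrightarrow0\qquad(h\to0).\tag{7.2}$$
*Moreover, every subsequence has a further subsequence along which $\beta_h(i\omega_*)\to0$ for one fixed frequency $\omega_*\in[c_1\xi,c_2\xi]$. At this frequency, either infinitely many of the Galerkin matrices are singular, or there is a fixed bounded functional $\ell$ on $X$ for which the solutions of (3.3) are unbounded in $X$.*

*Proof.* Let $\nu_h$ be the spectral measure defined by $\int f\,d\nu_h=S(f(T_h)y_h,y_h)$. By Lemma 7.2,
$$\int d\nu_h\le C_0^2,\qquad\int\lambda^2\,d\nu_h\le C_0^2\xi^2,\qquad\int|\lambda|\,d\nu_h\ge\xi/C_0 .$$
Take $c_1=1/(4C_0^3)$ and $c_2=4C_0^3$. Each of the regions $|\lambda|<c_1\xi$ and $|\lambda|>c_2\xi$ contributes at most $\xi/(4C_0)$ to the last integral. The compact set $\{c_1\xi\le|\lambda|\le c_2\xi\}$ therefore has $\nu_h$-measure at least $1/(2C_0c_2)$.

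Given any subsequence, pass to a further one along which the restrictions of $\nu_h$ to this set converge weakly. The limit is nonzero. Let $\omega_*$ be a point of its support. Then
$$\liminf\nu_h([\omega_*-\delta,\omega_*+\delta])>0\qquad\text{for every }\delta>0 .$$

Fix a small $\delta>0$. Choose a continuous $f$ with $0\le f\le1$ that equals one on this interval and vanishes outside $[\omega_*-2\delta,\omega_*+2\delta]$. With $s=i\omega_*$ put
$$x_h=f(T_h)y_h,\qquad\eta_h=(s-iT_h)x_h,\qquad u_h=x_h+\mathcal E(sx_h-\eta_h).$$
Then $\liminf\|x_h\|_S>0$ and $\|\eta_h\|_S\le2\delta\|x_h\|_S$. For small $\delta$, (4.1) gives
$$\|u_h\|\gtrsim\|x_h\|+\|s\mathcal Ex_h-\mathcal E\eta_h\|\gtrsim\|x_h\|_S ,$$
with constants independent of $\delta$. Lemma 7.3, applied to $f$ and to $(s-i\lambda)f(\lambda)$, shows that $u_h\rightharpoonup0$. Lemmas 7.1 and 4.2 then yield
$$\sup_{v\in X_h,\ \|v\|=1}|a_s(u_h,v)|\le C\delta\|x_h\|_S+o(1).$$
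Hence $\limsup\beta_h(i\omega_*)\le C\delta$. The subsequence does not depend on $\delta$, so $\beta_h(i\omega_*)\to0$ along it. Complex conjugation gives $\beta_h(-i\omega)=\beta_h(i\omega)$, so we may replace $\omega_*$ by $|\omega_*|$. As the initial subsequence was arbitrary, (7.2) follows.

If the Galerkin matrix is invertible, the map $\ell\mapsto u_h$ has norm $1/\beta_h(i\omega_*)$, by the Hahn–Banach theorem. The last assertion thus follows from the uniform boundedness principle. ∎

## 8 Conclusion

The coercivity of the Calderón operator and the skew-symmetry of the coupling make the local multi-trace method stable at all complex frequencies with $\operatorname{Re}s>0$. At real frequencies the outcome is decided by the coupling of surface gradients. Without junctions this coupling vanishes and the method is stable. On a junction it is a centred difference operator, whose sawtooth waves have bounded frequencies and do not radiate in the limit $h\to0$. The $L^2$ penalty damps these waves and gives quasi-optimality for every polyhedral partition.

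Two limits of the negative result should be noted. Theorem 7.4 does not cover junction sets with branch points, because Lemma 5.2 uses the absence of branching. It also does not say how strongly a particular incident wave excites the resonances. Theorem 6.1 has no restriction on the junctions, but we have not studied how the penalty affects preconditioning.
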